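\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[height=22.7cm,width=16.5cm,hmarginratio={1:1}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\bs}{{\bf s}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SSS}{\mathcal{S}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ds}{ds}
\DeclareMathOperator*{\res}{res}

\begin{document}

\title[On $b$-angulations for arbitrary $b$]{On enumeration of $b$-angulations of surfaces for arbitrary $b$}
\author{Claude}
\date{Autonomous unpublished manuscript}

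\begin{abstract}
We describe the generating series of $b$-angulations of a closed oriented surface of genus $g\ge2$ for every $b\ge3$. This extends theorems of Garcia-Failde, Xu, Yang and Zagier for $b=3,4$. After a universal Bernoulli term is removed, the series becomes an explicit factor times a polynomial of bounded degree. We show that the resulting pole order is exact for all $b$. By a $2$-adic analysis of the Toda string equations, we show that the order of vanishing at infinity is exact for all odd $b$ and for $b=4$. We also extend the polynomial dependence on $b$ from even $b$ to all $b$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statements of the main results}\label{intro}

Counting the ways to glue a surface out of polygons is a classical combinatorial problem, closely tied to matrix integrals and the Toda lattice \cite{BIZ,DuY,Ey}. Write $n_g(b_1,\dots,b_k)$ for the number of connected ribbon graphs of genus~$g$ with labelled half-edges and $k$ vertices of valencies $b_1,\dots,b_k$. Dually, it counts gluings of polygons with $b_1,\dots,b_k$ sides. For $g\ge2$, the {\it genus $g$ free energy} is
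\beq\label{Fg}
\F_g(x,\bs)=\frac{B_{2g}}{4g(g-1)x^{2g-2}}+\sum_{k\ge1}\frac1{k!}\sum_{b_1,\dots,b_k\ge1}n_g(b_1,\dots,b_k)\,s_{b_1}\cdots s_{b_k}\,x^{2-2g-k+\frac12\sum b_i},
\eeq
where $B_{2g}$ is a Bernoulli number. Only positive powers of $x$ occur in the sum, since the exponent is the number of faces of the graph.

Fix $b\ge3$, let $s_j=0$ for $j>b$, and put $U'(\zeta)=\sum_{j=1}^b t_j\zeta^{j-1}$ with $t_j=\delta_{j,2}-js_j$. Set
\[
\Phi=[z^0]\,U'(z+v+w/z),\qquad \Psi=[z^{-1}]\,U'(z+v+w/z),\qquad \Delta=\Phi_v\Psi_w-\Phi_w\Psi_v .
\]
The equations $\Phi=0$, $\Psi=x$ define power series $v=s_1+\cdots$ and $w=x+\cdots$. Our object of study is the remainder
\beq\label{Rdef}
\R_g=\F_g-\frac{1-2g}{(2g)!}\,B_{2g}\,\p_x^{2g-2}(\log w),\qquad g\ge2 .
\eeq
A superscript $\{b\}$ indicates the restriction to {\it $b$-angulations}, that is, $s_b=1$ and all other $s_j=0$.

The splitting \eqref{Rdef} is due to Garcia-Failde, Xu, Yang and Zagier. They proved \cite[Theorems 1 and 2]{GXYZ} that, with rational coefficients,
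\beq\label{GXYZ}
\R^{\{3\}}_g=\sum_{\ell=3g-3}^{5g-5}\frac{a^{\{3\}}_{g,\ell}}{(1-108w)^\ell},\qquad
\R^{\{4\}}_g=\sum_{\ell=4g-4}^{5g-5}\frac{a^{\{4\}}_{g,\ell}}{(1-24w)^\ell},
\eeq
and they announced that $2g-1$ coefficients suffice for $b=6$. The top coefficients involve the Painlev\'e~I constants
\[
C_0=-1,\qquad C_g=2(5g-4)(5g-6)\,C_{g-1}+\frac12\sum_{i=1}^{g-1}C_iC_{g-i},
\]
which are positive for $g\ge1$. In this paper we extend \eqref{GXYZ} to all $b$, and study whether the two ends of the range of $\ell$ are attained.

The moment formula of \cite{ACKM,Ey} expresses $\F_g$ with powers of both $w$ and $\Delta$ in the denominator. Our first theorem says that the Bernoulli term removes the powers of $w$, for any mixture of polygons.

\begin{theorem}\label{thmgen}
For $b\ge3$ and $g\ge2$ we have $\R_g=P_g/\Delta^{5g-5}$ with $P_g\in\QQ[s_2,\dots,s_b,v,w]$.
\end{theorem}

\smallskip
{\bf The case $b=2\nu$.}
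Here $v=0$ and $x=w-cw^\nu$, where $c=\frac{(2\nu)!}{\nu!(\nu-1)!}$. Put $D=1-\nu c\,w^{\nu-1}$.

\begin{theorem}\label{thmeven}
Let $\nu\ge2$, $g\ge2$ and $k_0=\bigl\lceil\frac{2g-2}{\nu-1}\bigr\rceil$. There are rational numbers $a^{\{2\nu\}}_{g,\ell}$ such that
\beq\label{even}
\R_g^{\{2\nu\}}=w^{(\nu-1)k_0-2g+2}\sum_{\ell=2g-2+k_0}^{5g-5}\frac{a^{\{2\nu\}}_{g,\ell}}{D^\ell},
\qquad
a^{\{2\nu\}}_{g,5g-5}=\frac{(\nu c)^{k_0}(\nu-1)^{3g-3}\,C_g}{12^g(5g-3)(5g-5)}\ne0 .
\eeq
\end{theorem}

For $\nu=2$ this is the second formula in \eqref{GXYZ}, and for $\nu=3$ it gives the announced $2g-1$ coefficients. For every $\nu$ it uses $k_0$ fewer coefficients than the formula \eqref{ELT} of \cite{E2,ELT} recalled below.

\smallskip
{\bf The case $b=2\nu+1$.}
Put $\tau=v^2/w$, and define
\[
A(\tau)=\sum_{l=0}^\nu A_l\tau^l,\quad A_l=\frac{(2\nu)!}{(2l)!\,(\nu-l)!^2},\qquad
E(\tau)=(A-2\tau A')^2-\tau(\nu A-\tau A')^2 .
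\]
For instance, $b=5$ gives $A=\tau^2+12\tau+6$ and $E=9(\tau^4-8\tau^3-20\tau^2-32\tau+4)$. One has
\beq\label{param}
w^{b-2}=\frac{\tau}{b^2A^2},\qquad \frac xw=1-\frac{\tau\bigl(\nu A+(4-\tau)A'\bigr)}{b\,A},\qquad \Delta=\frac{E}{A^2}.
\eeq
The parameter $\tau$, and the rationality of $x^{2g-2}\F_g^{\{b\}}$ in it, are due to Ercolani and Waters~\cite{EW} (see also \cite{EP}).

\begin{theorem}\label{thmodd}
Let $b\ge3$ be odd, $g\ge2$ and $j_0=\bigl\lceil\frac{2g-2}{b-2}\bigr\rceil$. Then
\beq\label{odd}
\R_g^{\{b\}}=\frac{\tau^{j_0}}{w^{2g-2}}\;\frac{A(\tau)^{2g-2}\,N_g(\tau)}{E(\tau)^{5g-5}},\qquad N_g\in\QQ[\tau],\quad \deg N_g\le(4b-6)(g-1)-j_0 .
\eeq
The polynomial $E$ has $b-1$ distinct zeros, and at each of them $\R_g^{\{b\}}$ has a pole of order exactly $5g-5$.
\end{theorem}

For $b=3$ an extra symmetry reduces \eqref{odd} to the first formula in \eqref{GXYZ}; see Section~\ref{secevenodd}.

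\begin{cor}\label{corasy}
Let $b\ge3$ be odd and $g\ge2$. Define $\sigma_c>0$ by letting $\sigma_c^2$ be the least positive zero of $E$. Then, as $j\to\infty$,
\[
n_g(b^{2j})\sim\frac{C_g\,\Theta^{g-1}}{96^g\,\Gamma(\frac{5g-1}2)}\,(2j)!\;j^{\frac{5g-7}2}\,x_c^{-(b-2)j},
\]
where $\Theta>0$ and
\[
\Theta^2=\frac{b(b-2)^5(\sigma_c+4)}{2(\sigma_c+1)(\sigma_c+2)},\qquad
x_c^{b-2}=\frac{\sigma_c^2}{b^2A(\sigma_c^2)^2}\Bigl(\frac{(b-2)(1+\sigma_c)}b\Bigr)^{b-2}.
\]
\end{cor}

The case $b=3$ is in \cite{BD}, and asymptotics of this shape for odd $b$ are in \cite{EW}; the point here is the closed form of the constant. The constants found in \cite{BGH} for even valencies correspond formally to $\sigma_c=0$ in $\Theta$. So they do not carry over unchanged to regular maps of odd valency (compare \cite[Conjecture~1]{BGH}).

\smallskip
{\bf Optimality at $w=\infty$.}
The lower limit of $\ell$ in \eqref{even} and the exponent of $A$ in \eqref{odd} both say that $\R_g^{\{b\}}=O(x^{2-2g})$ as $w\to\infty$. To show that this is the true order we use arithmetic. Let $\val$ be the valuation on $\overline{\QQ}_2$ with $\val 2=1$.

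\begin{theorem}\label{thmsharp}
Let $g\ge2$.
\begin{enumerate}
\item[(i)] For every odd $b\ge3$, the polynomial $A$ does not divide $N_g$. More precisely, $A$ has a zero $\tau_0\in\overline{\QQ}_2$ at which $x^{2g-2}\R^{\{b\}}_g$ takes a value of valuation $-2g-\val(2g(g-1))$.
\item[(ii)] We have $a^{\{4\}}_{g,4g-4}\neq0$.
\item[(iii)] The lowest coefficient $a^{\{2\nu\}}_{g,2g-2+k_0}$ vanishes for at most $3g-3$ values of $\nu$.
\end{enumerate}
\end{theorem}

Thus the exponents of $A$ and $E$ in \eqref{odd} are optimal for all odd $b$ and all $g$, and both ends of both ranges in \eqref{GXYZ} are attained. For $b=3$, part (i) reads $\val a^{\{3\}}_{g,3g-3}=g-4-\val(g(g-1))$. This matches the values $-351/8$ and $589761/4$ computed in \cite{GXYZ} for $g=2,3$. For even $b\ge6$ we have not been able to exclude the finitely many exceptions allowed by (iii).

\smallskip
{\bf Dependence on $b$.}
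With $q=w/x$, it is known \cite{E2,ELT} that
\beq\label{ELT}
x^{2g-2}\F_g^{\{2\nu\}}=\sum_{\ell=2g-2}^{5g-5}\frac{r_{g,\ell}(\nu)}{(\nu-(\nu-1)q)^\ell}.
\eeq
Motivated by \cite{GL}, it was shown in \cite[Theorem 3]{GXYZ} that the $r_{g,\ell}$ are polynomials in $\nu$. There is in fact a single formula for both parities of $b$. Put $\sigma=v/\sqrt w$ and
\beq\label{Mb}
\eta_\pm=\frac1{2\pm\sigma},\qquad M_\pm=\eta_\pm\Bigl(\frac{bx}w-(b-2)(1\pm\sigma)\Bigr),\qquad \pi_\pm=\frac{b-2}{M_\pm}.
\eeq

\begin{theorem}\label{thmunif}
For $g\ge2$ there are polynomials $H_{g,0},\dots,H_{g,2g-2}$ over $\QQ$ in five variables, of total degree at most $3g-3$ in the first three, such that for every $b\ge3$
\[
\F_g^{\{b\}}=\frac1{w^{2g-2}}\sum_{i=0}^{2g-2}\frac{H_{g,i}(b,\pi_+,\pi_-,\eta_+,\eta_-)}{M_+^{\,i}\,M_-^{\,2g-2-i}} .
\]
\end{theorem}

For $b=2\nu$ we have $\sigma=0$, $M_\pm=D$, $qD=\nu-(\nu-1)q$ and $\pi_\pm=2\nu/(qD)-2$. So Theorem~\ref{thmunif} contains \eqref{ELT}, together with the polynomiality of $r_{g,\ell}$ and the bound $\deg r_{g,\ell}\le3g-3$.

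\smallskip
\noindent{\bf Organization of the paper.}
Section~\ref{secreview} collects the known facts that we use. Theorems~\ref{thmgen} and~\ref{thmunif} are proved in Section~\ref{secgen}. Theorems~\ref{thmeven} and~\ref{thmodd} and Corollary~\ref{corasy} are proved in Section~\ref{secevenodd}. Section~\ref{secsharp} is devoted to Theorem~\ref{thmsharp}.

\section{Review of the GUE free energy}\label{secreview}

Put $\gamma=\sqrt w$, $r_\pm=v\pm2\gamma$ and $y=\sqrt{(\zeta-v)^2-4w}=\zeta+\cdots$. Functions of $\zeta$ are expanded at $\zeta=\infty$. Let $\phi_n$ and $\psi_n$ be the coefficients of $z^0$ and $z^{-1}$ in $(z+v+w/z)^n$. Then
\beq\label{phi}
\phi_n=[\zeta^{-1}]\frac{\zeta^n}y=\frac1{4^n}\sum_{i=0}^n\binom{2i}i\binom{2n-2i}{n-i}r_+^ir_-^{n-i},\qquad
2\psi_n=[\zeta^{-1}]\frac{\zeta^n(\zeta-v)}y .
\eeq
We have $\p_w\psi_n=\p_v\phi_n$ and $\p_v\psi_n=w\p_w\phi_n$. Euler's identities for $\phi_n$ and $\psi_n$ therefore give
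\beq\label{euler}
(2\pm\sigma)(\p_v\pm\gamma\p_w)\phi_n=(n+1)\frac{\psi_n}w\pm n\frac{\phi_n}\gamma .
\eeq
For general $\bs$ define $M_\pm=\Phi_v\pm\gamma\Phi_w=2\p_{r_\pm}\Phi$. For $b$-angulations this agrees with \eqref{Mb}, by \eqref{euler}. We have
\beq\label{dx}
\Delta=M_+M_-,\qquad \p_{r_\pm}\Psi=\pm\tfrac12\gamma M_\pm,\qquad \p_x=\Delta^{-1}(\Phi_v\p_w-\Phi_w\p_v).
\eeq
Let $M(\zeta)$ be the polynomial part of $U'(\zeta)/y$. By \eqref{phi},
\beq\label{mk}
M(r_\pm\pm\gamma\xi)=M_\pm\Bigl(1+\sum_{k\ge1}m_k^\pm\xi^k\Bigr),\qquad
m_k^\pm=\frac{(\pm\gamma)^k\,\p_{r_\pm}^{k+1}\Phi}{(\frac12)_{k+1}\,M_\pm},
\eeq
where $(\cdot)_k$ is the Pochhammer symbol. We give $m_k^\pm$ weight $k$.

The next statement is the moment formula of Ambj{\o}rn, Chekhov, Kristjansen and Makeenko \cite[Section 3.1]{ACKM}; see also \cite[Chapter 3]{Ey} and \cite[Appendix C]{BGM}. We recall its derivation because we need the weight bound.

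\begin{prop}[\cite{ACKM,Ey}]\label{propmom}
For $g\ge2$ there are polynomials $Q_{g,i}$ over $\QQ$, independent of $b$ and $\bs$, all of whose monomials have weight at most $3g-3$, such that
\beq\label{mom}
\F_g=\frac1{w^{2g-2}}\sum_{i=0}^{2g-2}\frac{Q_{g,i}(m^+,m^-)}{M_+^{\,i}\,M_-^{\,2g-2-i}} .
\eeq
The right-hand side is even in $\gamma$.
\end{prop}

\begin{proof}
By \cite[Chapter 3]{Ey}, $\F_g$ is given by topological recursion on the curve $\zeta=v+\gamma(z+1/z)$. (The weights $s_1,s_2$ are absorbed by an affine change of $\zeta$, which affects neither side of \eqref{mom}.) Explicitly, start from $\omega_{0,1}=0$ and $\omega_{0,2}=dz_1dz_2/(z_1-z_2)^2$, and put
\begin{multline*}
\omega_{g,n+1}(z_0,{\bf z})=\sum_\pm\res_{z=\pm1}\frac{z\,dz_0}{(z_0-z)(z_0-z^{-1})(z-z^{-1})\,wM(\zeta)\,dz}\\
\times\Bigl(\omega_{g-1,n+2}(z,z^{-1},{\bf z})+\sum_{g_1+g_2=g,\ {\bf z}'\sqcup{\bf z}''={\bf z}}\omega_{g_1,|{\bf z}'|+1}(z,{\bf z}')\,\omega_{g_2,|{\bf z}''|+1}(z^{-1},{\bf z}'')\Bigr).
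\end{multline*}
Up to a rational factor depending only on $g$, the free energy $\F_g$ equals
\beq\label{TRF}
\sum_\pm\res_{z=\pm1}\omega_{g,1}(z)\int_{\pm1}^z wM(\zeta)\,(z-z^{-1})^2\,\frac{dz}z .
\eeq
In the expansions of $M$ and $1/M$ at $z=\pm1$, a monomial of weight $k$ in the $m^\pm_j$ comes with a factor $O((z\mp1)^{2k})$.

Give weight $(p-2)/2$ to $dz_a/(z_a\mp1)^{p}$, for $p\ge2$. We claim that for $2g-2+n>0$ the form $\omega_{g,n}$ is a $\QQ$-linear combination of products of such differentials, one for each variable, of a monomial in $m^\pm$, and of $(wM_+)^{-i}(wM_-)^{-j}$ with $i+j=2g-2+n$. Moreover the total weight is at most $3g-3+n$, and $i\ge1$ (resp.\ $j\ge1$) if the first variable has its pole at $1$ (resp.\ $-1$).

Indeed, by induction the coefficient of $(z\mp1)^{-p}$ in the bracket has weight at most $3g-2+n-p/2$; this includes the terms containing $\omega_{0,2}$. The kernel can add a monomial of weight $k$ and a pole of order $p_0$ in $z_0$ only if $2k+p_0-2\le p$. This proves the claim.

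In \eqref{TRF}, a monomial of weight $k$ from $M$ contributes only against a pole of order at least $2k+4$. This gives \eqref{mom} and the bound $3g-3$. Finally, the construction is invariant under $(\gamma,z)\mapsto(-\gamma,-z)$.
\end{proof}

We shall use two known top coefficients, from Sections 1 and 5 of \cite{GXYZ} (see also \cite{BD,E2}):
\beq\label{tops}
a^{\{3\}}_{g,5g-5}=\frac{162^g}{3888}\,\frac{C_g}{(5g-3)(5g-5)},\qquad
r_{g,5g-5}(\nu)=\frac{\nu^{3g-3}}{12^g}\,\frac{C_g}{(5g-3)(5g-5)}.
\eeq

Finally, let $\F=\sum_{g\ge0}\e^{2g-2}\F_g$ be the full GUE free energy, normalized as in \cite{DuY,GXYZ}, and let $\Lambda=e^{\e\p_x}$. The series
\beq\label{VW}
\widetilde V=\e(\Lambda^{1/2}-\Lambda^{-1/2})\frac{\p\F}{\p s_1},\qquad W=\exp\bigl((\Lambda-2+\Lambda^{-1})\F\bigr)
\eeq
are even in $\e$, with leading terms $v$ and $w$. Put $V=\Lambda^{1/2}(\widetilde V)$. The Toda Lax operator $L=\Lambda+V+W\Lambda^{-1}$ satisfies the {\it string equations} (cf.~\cite{BIZ,EP,GXYZ})
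\beq\label{string}
[U'(L)]_0=0,\qquad [U'(L)]_{-1}=x,
\eeq
where $[\,\cdot\,]_k$ is the coefficient of $\Lambda^k$.

\section{On angulations by arbitrary polygons}\label{secgen}

In this section we prove Theorems~\ref{thmgen} and~\ref{thmunif}. Let $\A=\QQ[s_2,\dots,s_b,v,w]$.

\begin{proof}[Proof of Theorem~\ref{thmgen}]
The equations $\Phi=0$, $\Psi=x$ express $s_1$ and $x$ as elements of $\A$, and $\Delta=1$ at the origin. Hence $\QQ[[x,s_1,\dots,s_b]]$ is the completion $\widehat\A=\QQ[[s_2,\dots,s_b,v,w]]$. Moreover $x/w$ lies in $\A$ and equals $1$ at the origin.

By \eqref{mk}, $M_\pm m_k^\pm$ is a polynomial in $s_2,\dots,s_b,v,\gamma$. A monomial of $Q_{g,i}$ has at most $3g-3$ factors, so Proposition~\ref{propmom} gives $w^{2g-2}\Delta^{5g-5}\F_g\in\A$. By \eqref{dx} and induction, $w^k\Delta^{2k-1}\p_x^k\log w\in\A$ for $k\ge1$. Therefore $w^{2g-2}\Delta^{5g-5}\R_g\in\A$.

On the other hand,
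\beq\label{bern}
\frac{1-2g}{(2g)!}\,B_{2g}\,\p_x^{2g-2}(\log x)=\frac{B_{2g}}{4g(g-1)x^{2g-2}},
\eeq
and $\log(w/x)\in\widehat\A$. So $\R_g\in\widehat\A$ by \eqref{Fg}. Thus the polynomial $w^{2g-2}\Delta^{5g-5}\R_g$ is divisible by $w^{2g-2}$ in $\widehat\A$, and hence in $\A$.
\end{proof}

Now regard $\R_g$ as a rational function of $t_2,\dots,t_b,v,w$. Formulas \eqref{dx} and \eqref{mom} show that it has two homogeneities:
\begin{itemize}
\item[(H1)] $\R_g$, $x$, $\Delta$ are homogeneous in $(t_2,\dots,t_b)$, of degrees $2-2g$, $1$, $2$;
\item[(H2)] if $v,w,t_j$ have degrees $1,2,-j$, then $\R_g$, $x$, $\Delta$ have degrees $0$, $0$, $-4$.
\end{itemize}

For $b$-angulations, $\Phi=v-b\phi_{b-1}$. Put $\mu_k=\gamma^{k-1}\p_{r_+}^k\Phi/(\frac12)_k$. On the curve $\Phi=0$ we then have $\mu_0=0$, $\mu_1=M_+$ and $m_k^+=\mu_{k+1}/\mu_1$.

\begin{lemma}\label{lemrec}
For $b$-angulations and $k\ge0$,
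\begin{multline}\label{rec}
(4k+6)(2+\sigma)\mu_{k+2}=\bigl(4b-4k-6-(k+1)(2+\sigma)\bigr)\mu_{k+1}+(b-1-k)\mu_k\\
-(b-2)\bigl((\sigma+4)\delta_{k,0}+\delta_{k,1}\bigr).
\end{multline}
\end{lemma}

\begin{proof}
Let $n=b-1$. Comparing coefficients in \eqref{phi} shows that $\phi_n$ is annihilated by
\[
\mathcal D=r_+(r_--r_+)\p_{r_+}^2+\bigl((\tfrac12-n)r_-+(n-\tfrac32)r_+\bigr)\p_{r_+}+\tfrac n2 .
\]
Hence $\mathcal D\Phi=\mathcal Dv=\frac{b-2}4(3r_+-r_-)$. Differentiate this $k$ times in $r_+$, and substitute $r_\pm=\gamma(\sigma\pm2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmunif}]
Divide \eqref{rec} by $(2+\sigma)\mu_1$. By induction, $m_k^+$ is a universal polynomial in $b,\pi_+,\eta_+$, of total degree at most $k$ in $(b,\pi_+)$. Replacing $\gamma$ by $-\gamma$ gives the same statement for $m_k^-$. Now substitute in \eqref{mom}.
\end{proof}

\section{On $(2\nu)$-angulations and $(2\nu+1)$-angulations}\label{secevenodd}

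\begin{proof}[Proof of Theorem~\ref{thmeven}]
By Theorem~\ref{thmunif}, $w^{2g-2}\F_g^{\{2\nu\}}$ is a $\QQ$-linear combination of the $D^{-\ell}$ with $2g-2\le\ell\le5g-5$. We have $\p_x=D^{-1}\p_w$ and $w\p_wD=(\nu-1)(D-1)$. By induction, $w^k\p_x^k\log w$ is a combination of the $D^{-\ell}$ with $k\le\ell\le2k-1$. Hence
\[
w^{2g-2}\R^{\{2\nu\}}_g=Q(D)/D^{5g-5},\qquad Q\in\QQ[D],\quad\deg Q\le3g-3 .
\]
By Theorem~\ref{thmgen}, the left-hand side vanishes to order at least $2g-2$ at $w=0$. Since $1-D=\nu cw^{\nu-1}$, the polynomial $Q$ is divisible by $(1-D)^{k_0}$. This gives the expansion \eqref{even}, with $a^{\{2\nu\}}_{g,5g-5}=(\nu c)^{k_0}Q(0)$. At $D=0$ we have $q=\nu/(\nu-1)$, so \eqref{ELT} gives $Q(0)=(\frac{\nu-1}\nu)^{3g-3}r_{g,5g-5}(\nu)$. Now use \eqref{tops}.
\end{proof}

For the rest of this section let $b=2\nu+1$. Then $\phi_{2\nu}=w^\nu A(\tau)$, and the equation $\Phi=0$ reads
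\beq\label{curve}
b\gamma^{b-2}=\sigma/A(\tau),\qquad\tau=\sigma^2 .
\eeq
Differentiating $\Phi$ and using \eqref{curve}, we get
\[
M_\pm=\frac{e(\pm\sigma)}{A(\tau)},\qquad e(\sigma)=A-2\tau A'-\sigma(\nu A-\tau A').
\]
Thus $E(\tau)=e(\sigma)e(-\sigma)$, and \eqref{param} follows from \eqref{curve} and \eqref{Mb}.

\begin{lemma}\label{lemcrit}
The polynomials $A$ and $E$ have simple, nonzero and disjoint zeros, and $\deg E=b-1$. At a zero of $e$ we have $M_-\ne0$ and
\beq\label{mu2}
\mu_2=-\frac{(b-2)(\sigma+4)}{6(\sigma+2)}\neq0 .
\eeq
\end{lemma}

\begin{proof}
The degree of $E$ is clear from its definition, and $E(0)=A(0)^2\ne0$. The relation $(2l+2)(2l+1)A_{l+1}=(\nu-l)^2A_l$ is a second-order linear differential equation for $A$. Its only finite singular points are $0$ and $4$. Since $A(0)$ and $A(4)$ are positive, the zeros of $A$ are simple. At such a zero $E=\tau^2(4-\tau)A'^2\ne0$. If $e(\sigma)=e(-\sigma)=0$, then $A=2\tau A'$ and $\nu A=\tau A'$. This forces $A=0$, which we have just excluded.

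Let $e(\sigma)=0$, and choose $\gamma$ satisfying \eqref{curve}. Then $M_+=0\ne M_-$, and \eqref{rec} gives $6(2+\sigma)\mu_2=-(b-2)(\sigma+4)$. Hence $\sigma\ne-2$, and the formula for $\mu_2$ holds. If $\sigma=-4$, then $r_+/r_-=1/3$. In that case $\p_{r_+}^2\Phi=-b\,\p_{r_+}^2\phi_{b-1}$ is nonzero, because the coefficients in \eqref{phi} are positive. This contradicts the formula for $\mu_2$. So $\mu_2\ne0$.

At this point $r_+$ is a local coordinate on the curve $\Phi=0$, and $dr_-/dr_+=0$. Hence
\beq\label{dM}
dM_+/dr_+=2\p_{r_+}^2\Phi=3\mu_2/(2\gamma)\ne0 .
\eeq
So the zero of $e$ is simple, and therefore the zeros of $E$ are simple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmodd}]
Set $t_3=\dots=t_{b-1}=0$. By (H1) and (H2),
\[
P_g=\sum_{k=0}^{8g-8}t_b^k\,t_2^{8g-8-k}\,p_k(v,w),
\]
where the polynomial $p_k$ is homogeneous of degree $(b-2)k-4(g-1)$ for $\deg v=1$, $\deg w=2$. So $p_k(\sigma,1)$ has at most this degree and has the parity of $k$. It vanishes unless $k/2\ge(2g-2)/(b-2)$. Putting $t_2=1$, $t_b=-b$ and using \eqref{curve}, we obtain
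\[
w^{2g-2}\R_g^{\{b\}}=\frac{A^{2g-2}}{E^{5g-5}}\sum_{k=0}^{8g-8}(-\sigma)^kA^{8g-8-k}\,p_k(\sigma,1).
\]
Each summand is a polynomial in $\tau$ divisible by $\tau^{j_0}$. Its degree in $\sigma$ is at most
\[
k+(b-1)(8g-8-k)+(b-2)k-4(g-1)=(8b-12)(g-1).
\]
This proves \eqref{odd}.

Consider a zero of $e$. The only term of \eqref{mom} that can have a pole of order $5g-5$ there is the monomial $(m_1^+)^{3g-3}$ of $Q_{g,2g-2}$. Let $\kappa_g$ be its coefficient. The Bernoulli term in \eqref{Rdef} has a pole of order at most $4g-5$. Hence both $\F_g^{\{b\}}$ and $\R_g^{\{b\}}$ are of the form
\beq\label{lead}
\kappa_g\Bigl(\frac{\mu_2^3}{w^2M_+^5}\Bigr)^{g-1}+O(M_+^{6-5g}).
\eeq
The number $\kappa_g$ does not depend on $b$, so we may compute it for $b=3$. There $\mu_2=-3\gamma$ and $\Delta=1-108w$, and $M_-=12\gamma$ when $M_+=0$. Thus $a^{\{3\}}_{g,5g-5}=(-576)^{g-1}\kappa_g$, and \eqref{tops} gives
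\beq\label{kappa}
\kappa_g=\Bigl(-\frac9{32}\Bigr)^{g-1}\frac{C_g}{24(5g-3)(5g-5)}\ne0 .
\eeq
Together with Lemma~\ref{lemcrit}, this shows that the pole order is exactly $5g-5$.
\end{proof}

For $b=3$ we have $w=(v-3v^2)/6$. The substitution $(v,\gamma)\mapsto(\frac13-v,-\gamma)$ changes the signs of $x$ and $M_\pm$ and fixes the $m_k^\pm$. So $P_g$ is a polynomial in $w$. Its degree is at most $2g-2$, because $\R_g^{\{3\}}=O(w^{3-3g})$ as $w\to\infty$ by \eqref{odd}. This is the first formula in \eqref{GXYZ}.

\begin{proof}[Proof of Corollary~\ref{corasy}]
We locate the dominant singularity by the usual argument for positive systems \cite[Section VII.6]{FS}. The equations $v=b\phi_{b-1}$ and $w=x+b\psi_{b-1}$ show that $v$ and $w$ have nonnegative coefficients. They also show that $w/x$ is a series in $x^{b-2}$ whose first two coefficients are positive. Let $x_c$ be the smaller of the radii of convergence of $v$ and $w$.

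For $0<x<x_c$ we have $\Delta\,\p_xv=-\Phi_w>0$, and hence $0<M_+<M_-$. Now $1-M_+$ is a polynomial in $v,\gamma$ with nonnegative coefficients that contains $v^{b-2}$ and $\gamma^{b-2}$. So $v$, $w$ and $x\le w$ stay bounded on this interval. Thus $x_c<\infty$, and both series converge for $|x|\le x_c$. By Pringsheim's theorem and the implicit function theorem, $M_+(x_c)=0$. It follows that $\sigma(x_c)=\sigma_c$. By \eqref{Mb}, $x_c/w(x_c)=(b-2)(1+\sigma_c)/b$, and \eqref{param} gives the stated value of $x_c$.

Suppose that $|x|\le x_c$ and $x^{b-2}\ne x_c^{b-2}$. Then $|w|<w(x_c)$ and $|v|\le v(x_c)$, so $|1-M_\pm|<1$. Also $w\neq0$ for $x\ne0$, since $w$ divides $\Psi$. Hence the algebraic function $x^{2g-2}\F_g^{\{b\}}$ of $T=(x/x_c)^{b-2}$ is singular in $|T|\le1$ only at $T=1$.

By \eqref{dx}, $dx=\gamma M_+\,dr_+$ along the curve. So \eqref{dM} gives $x_c-x\sim wM_+^2/(3|\mu_2|)$. Substituting this and \eqref{mu2}, \eqref{kappa} in \eqref{lead}, we find
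\[
x^{2g-2}\F^{\{b\}}_g\sim\frac{C_g\,(\Theta/96)^{g-1}}{24(5g-3)(5g-5)}\,(1-T)^{-\frac{5g-5}2}\qquad(T\to1).
\]
For $j\ge1$, the coefficient of $T^j$ on the left is $x_c^{(b-2)j}n_g(b^{2j})/(2j)!$. The transfer theorem \cite[Chapter VI]{FS} finishes the proof.
\end{proof}

\section{On the behaviour at $w=\infty$}\label{secsharp}

In this section we prove Theorem~\ref{thmsharp}. We first reduce it to the string equations for a monomial potential, and then solve these modulo~$2$.

\subsection{Reduction to a monomial potential}
Let $\tau_0=\sigma_0^2$ be a zero of $A$ if $b$ is odd, and let $\sigma_0=0$ if $b$ is even. Consider the ray
\beq\label{ray}
U'(\zeta)=\zeta^{b-1},\qquad v=\sigma_0\gamma,\qquad \gamma\ne0 .
\eeq
On it $\Phi=0$, and $x=\psi_{b-1}$ is a nonzero multiple of $\gamma^b$. For odd $b$ this follows from
\beq\label{psi}
b\,\psi_{2\nu}=vw^\nu\bigl(\nu A+(4-\tau)A'\bigr),
\eeq
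which is a consequence of \eqref{euler}. Also by \eqref{euler}, $(2\pm\sigma_0)M_\pm=bx/w$, so $\Delta\ne0$ on the ray.

By (H1) and (H2), $x^{2g-2}\R_g$ takes the same value at $(t_2,t_b,v,w)=(1,-b,\sigma\gamma,\gamma^2)$ as at $(-1/(b\gamma^{b-2}),1,\sigma,1)$. It is also constant on the ray; call this constant $\rho_g$. Therefore
\beq\label{limit}
x^{2g-2}\R_g^{\{b\}}\to\rho_g\qquad\text{as }w\to\infty,\ \sigma\to\sigma_0 .
\eeq
For odd $b$, \eqref{odd} and \eqref{param} show that $\rho_g\ne0$ implies $N_g(\tau_0)\ne0$. For even $b$, \eqref{even} shows that $\rho_g$ is a nonzero multiple of the lowest coefficient.

The equations \eqref{string} can be solved order by order in $\e$, and the linear system at each order has determinant $\Delta$. So the coefficients of $\widetilde V$ and $W$ lie in $\A[\Delta^{-1}]$, and we may restrict them to the ray. There, by homogeneity,
\[
\widetilde V=v\,Y(h),\qquad W=w\,\Omega(h),\qquad h=\frac\e{2x},
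\]
for even power series $Y,\Omega$ with constant term $1$. Write $\log\Omega=\sum_{g\ge1}\lambda_g(2h)^{2g}$. Inverting the second formula in \eqref{VW}, as in \cite{GXYZ}, gives
\[
\p_x^2\R_g=\sum_{k=0}^{g-1}\frac{(1-2k)B_{2k}}{(2k)!}\,\p_x^{2k}\,[\e^{2g-2k}]\log\frac Ww .
\]
On the ray this becomes
\beq\label{rholambda}
g(2g-1)(2g-2)\,\rho_g=\sum_{k=0}^{g-1}(1-2k)B_{2k}\binom{2g}{2k}(g-k)\lambda_{g-k}.
\eeq

\begin{prop}\label{propval}
For odd $b$, the zero $\tau_0$ can be chosen so that $\val(g\lambda_g)=-2g$ for all $g\ge1$. For $b=4$ we have $\val(g\lambda_g)=-3g-\val((g-1)!)$ for all $g\ge1$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thmsharp}, assuming Proposition~\ref{propval}]
In both cases $\val(g\lambda_g)$ drops by at least $2$ when $g$ increases by $1$. By the von Staudt--Clausen theorem, $\val B_{2k}=-1$ for $k\ge1$. So the term $k=0$ of \eqref{rholambda} has strictly smaller valuation than all the others. Hence $\val\rho_g=\val(g\lambda_g)-\val(2g(g-1))$, which proves (i) and (ii).

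For $b=2\nu$ and $w\to\infty$ we have $\pi_\pm\to0$ and $qD\to\nu$. On the ray, $\log w-\frac1\nu\log x$ is constant. So Theorem~\ref{thmunif} and \eqref{bern} give
\[
\nu^{2g-2}\rho_g=\sum_iH_{g,i}(2\nu,0,0,\tfrac12,\tfrac12)-\frac{B_{2g}}{4g(g-1)}\,\nu^{2g-3}.
\]
This is a polynomial in $\nu$ of degree at most $3g-3$. By (ii) it does not vanish at $\nu=2$. This proves (iii).
\end{proof}

\subsection{Proof of Proposition~\ref{propval} for $b=4$}
Let $T=\e^2/(8x^2)$. Let $\mathcal H$ be the ring of series $\sum c_gT^g/g!$ with $c_g\in\ZZ_2$. The string equation is $W(W+\Lambda W+\Lambda^{-1}W)=x=3w^2$. It can be written as
\[
3\Omega^2+2\Omega(\Omega^*-\Omega)=3,
\]
where $*$ is the linear map with $(T^g)^*=T^g\sum_{j\ge0}\binom{1/2-2g}{2j}8^jT^j$. Here $\binom{1/2-2g}{2j}8^jj!$ is a $2$-adic unit. So $f^*\equiv e^Tf\pmod{2\mathcal H}$ for $f\in\mathcal H$.

Write $\Omega=\sum\omega_gT^g/g!$. If $\omega_1,\dots,\omega_{g-1}\in\ZZ_2$, the equation gives
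\[
6\omega_g+3\sum_{0<i<g}\binom gi\omega_i\omega_{g-i}\in2\ZZ_2 .
\]
The sum lies in $2\ZZ_2$, by the symmetry $i\leftrightarrow g-i$ and because $\binom{2i}i$ is even. So $\Omega\in\mathcal H$ by induction. Consequently $\Omega^{-2}=1+2f$, where $f=\frac13(\Omega^*/\Omega-1)$ has no constant term and $f\equiv e^T-1\pmod{2\mathcal H}$. Since $f^k/k!\in\mathcal H$, we get
\[
\log\Omega=-\tfrac12\log(1+2f)\equiv e^T-1\pmod{2\mathcal H}.
\]
Thus $8^gg!\,\lambda_g$ is a $2$-adic unit, as claimed.\qed

\subsection{Three lemmas for odd $b$}
From now on $b=2\nu+1$ and $n=2\nu$. Let $\OO$ be the valuation ring of $\overline{\QQ}_2$, put $\SSS=\OO[[h]]$, and let $\ds(k)$ be the sum of the binary digits of $k$.

The polynomial $A$ is a transform of a Legendre polynomial. The first lemma is close to Wahab's computation \cite{Wa} of the $2$-adic Newton polygons of Legendre polynomials.

\begin{lemma}\label{lemroot}
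There is a zero $\tau_0$ of $A$ with $0<\val\tau_0\le1$ such that, with $\theta=\tau_0A'(\tau_0)$, we have $lA_l\tau_0^l\in\theta\OO$ for all $l$. If $\nu$ is odd, then also $A_l\tau_0^l\in\theta\OO$ for all $l$.
\end{lemma}

\begin{proof}
Let $i=\val\nu$. Since $A_l/A_0=\binom\nu l^2/\binom{2l}l$, the valuation of $A_l\tau^l/A_0$ at $\val\tau=2^{-i}$ is
\[
d_l=2\val\tbinom\nu l-\ds(l)+2^{-i}l .
\]
Write $l=2^il_1+l_0$ with $0\le l_0<2^i$. If $l_0=0$, then $d_l=0$ for $l_1\le1$, while $d_l\ge l_1-\ds(l_1)>0$ for $l_1\ge2$. If $l_0\ne0$, then $\val\binom\nu l\ge i-\val l\ge\ds(l_0)$, so $d_l>i-\val l>0$.

By the Newton polygon, $A$ has a zero $\tau_0$ of valuation $2^{-i}$. For $l\ge1$ we have $d_l+\val l\ge i$, with equality only for $l=2^i$. Hence $\val\theta=\val A_0+i$, and both claims follow.
\end{proof}

Fix this $\tau_0$. For $k\ge0$ define
\[
I_k=[\zeta^{-1}]\frac{\zeta^n}{y^{2k+1}},\qquad J_k=[\zeta^{-1}]\frac{\zeta^n(\zeta-v)}{y^{2k+1}} .
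\]

\begin{lemma}\label{lemIJ}
Evaluate these polynomials at $v=\sigma_0$ and $w=u$, where $u\in1+2\SSS$. Then
\[
I_0\in2\theta\SSS,\qquad J_0\in2\sigma_0\theta\SSS,\qquad J_1\in\sigma_0\theta\SSS .
\]
Moreover, for even $m\ge2$ and $1\le k\le3m/2$ we have $2^mI_k\in\theta\SSS$ and $2^mJ_k\in\sigma_0\theta\SSS$.
\end{lemma}

\begin{proof}
Differentiating in $w$ and $v$ gives $\p_w^k\phi_n=2^k(2k-1)!!\,I_k$ and $\p_vI_k=(2k+1)J_{k+1}$. Using $A(\tau_0)=0$, we obtain
\begin{align}
I_k&=\frac{k!\,u^{\nu-k}}{2^k(2k-1)!!}\sum_{l=1}^\nu A_l\tau_0^l\Bigl(\binom{\nu-l}ku^{-l}-\binom\nu k\Bigr),\label{Ik}\\
\sigma_0J_{k+1}&=\frac{k!\,u^{\nu-k}}{2^k(2k+1)!!}\sum_{l=1}^\nu2l\,A_l\tau_0^l\binom{\nu-l}ku^{-l}.\label{Jk}
\end{align}
The prefactors have valuation $-\ds(k)$. Since $2/\tau_0\in\OO$, \eqref{Jk} and Lemma~\ref{lemroot} give $J_{k+1}\in2^{-\ds(k)}\sigma_0\theta\SSS$. This proves the claims about $J_k$ for $k\ge1$.

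The identity $\binom lr=\frac lr\binom{l-1}{r-1}$ shows that $u^{-l}\in1+2l\SSS$, so $I_0\in2\theta\SSS$. For $k\ge1$ it also shows that
\[
\binom\nu k-\binom{\nu-l}k=\sum_{r=1}^k\binom lr\binom{\nu-l}{k-r}\in2^{-\lfloor\log_2k\rfloor}\,l\,\ZZ_2 .
\]
Hence $I_k\in2^{-\ds(k)-\lfloor\log_2k\rfloor}\theta\SSS$.

In the stated range we have $\ds(k)+\lfloor\log_2k\rfloor\le m$, except for $(m,k)=(2,3)$. This is checked directly for $m\le6$, and follows from $\ds(k)\le\lfloor\log_2k\rfloor+1$ for $m\ge8$. For $k=3$ it suffices to show that the sum in \eqref{Ik} lies in $\theta\SSS$. If $\nu$ is odd, this is the last claim of Lemma~\ref{lemroot}. If $\nu$ is even and $j=\nu-l$, then
\[
\tbinom\nu3-\tbinom j3=\tfrac l6\,(\nu^2+\nu j+j^2-3\nu-3j+2)\in l\,\ZZ_2,
\]
which is again enough.

Finally, \eqref{euler} gives $bJ_0=2b\psi_n=4u(\sigma_0I_1+J_1)$. Since $2I_1\in\theta\SSS$, this lies in $2\sigma_0\theta\SSS$.
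\end{proof}

The third lemma is an integral version of the Gelfand--Dickey expansion of a resolvent. Put $p_{2r}(k)=(k(k-1))^r$ and $p_{2r+1}(k)=(2k-1)p_{2r}(k)$. Let $\alpha_j,\beta_j$ $(j\ge1)$ be indeterminates of weight $j$. Consider the tridiagonal matrix $\mathsf L$, indexed by $\ZZ$, with
\beq\label{jac}
\mathsf L_{k,k+1}=1,\qquad \mathsf L_{k,k}=V_k=v+\sum_{j\ge1}\alpha_jk^j,\qquad \mathsf L_{k,k-1}=W_k=w+\sum_{j\ge1}\beta_jp_j(k),
\eeq
and let $G=\sum_{r\ge0}(\mathsf L^r)_{0,0}\,\zeta^{-r-1}$.

\begin{lemma}\label{lemres}
We have
\[
G=\frac1y+2\sum_{m=2,4,\dots}\ \sum_{k=1}^{3m/2}\frac{X_{m,k}+(\zeta-v)X'_{m,k}}{y^{2k+1}},
\]
where $X_{m,k},X'_{m,k}\in\ZZ[w,\alpha,\beta]$ have weight $m$, and $X'_{m,k}$ is odd in the $\alpha_j$.
\end{lemma}

\begin{proof}
We have $G=1/(\zeta-V_0-f_1-f_0^-)$, with the continued fractions
\[
f_k=\frac{W_k}{\zeta-V_k-f_{k+1}},\qquad f_k^-=\frac{W_k}{\zeta-V_{k-1}-f^-_{k-1}} .
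\]
Define $z,\bar z$ by $z+\bar z=\zeta-v$ and $\bar z-z=y$, so that $z\bar z=w$. Write $f_k=z+\delta f_k$, $V_k=v+\delta V_k$ and $W_k=w+\delta W_k$. Then
\[
y\,\delta f_k-z\,(\delta f_{k+1}-\delta f_k)=\delta W_k+z\,\delta V_k+\delta f_k\,(\delta V_k+\delta f_{k+1}).
\]
On polynomials in $k$, the operator on the left has the inverse $\sum_{r\ge0}z^ry^{-r-1}\nabla^r$, where $\nabla$ is the forward difference. So, by induction, the weight $m$ part of $\delta f_k$ is a polynomial in $k$ and $1/y$ over $\ZZ[z,\bar z,\alpha,\beta]$, of total degree at most $3m-1$.

The sequence $\zeta-V_{k-1}-f^-_{k-1}$ satisfies the same recursion as $f_k$. Its weight zero part is $\bar z$. Its other parts are polynomial in $k$, by the mirror image of the argument above. By uniqueness it equals $\bar f_k$, the image of $f_k$ under $z\leftrightarrow\bar z$. Hence $G=1/(\bar f_1-f_1)$. This is odd under $z\leftrightarrow\bar z$, and its weight $m$ part $G_m$ lies in $y^{-3m-1}\ZZ[z,\bar z,\alpha,\beta]$.

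The reflection of $\ZZ$ in the origin multiplies $\alpha_j$ and $\beta_j$ by $(-1)^j$, and it exchanges $f_1$ and $f_0^-$. So $G_m=0$ for odd $m$. For even $m$, the numerator $y^{3m+1}G_m$ is symmetric in $z,\bar z$, and so it lies in $\ZZ[\zeta-v,w,\alpha,\beta]$. Using $(\zeta-v)^2=y^2+4w$, and $G_m=O(\zeta^{-2})$ for $m>0$, we get the stated expansion apart from the factor $2$.

The reflection also gives $f_1\equiv f_0^-$ modulo $2$, as series in $1/(\zeta-v)$. Therefore $G\equiv1/(\zeta-v)$ modulo $2$. The series $y^{-2k-1}$ and $(\zeta-v)y^{-2k-1}$ have integral coefficients and distinct monic leading terms. So all their coefficients in $G_m$, $m>0$, are even. Finally, $G$ and $y$ change sign when $\zeta-v$ and all the $\alpha_j$ do. This gives the parity of $X'_{m,k}$.
\end{proof}

\subsection{Proof of Proposition~\ref{propval} for odd $b$}
On the ray, \eqref{string} says that $[L^n]_0=0$ and $[L^n]_{-1}=x$. It follows that
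\[
[L^{n+1}]_0-V[L^n]_0=(1+\Lambda)[L^n]_{-1}=2x+\e .
\]
Shift $x$ by $-\e/2$ in these equations, and evaluate at the point $\gamma=1$ of the ray. There $x=x_0:=\psi_n(\sigma_0,1)$. By \eqref{psi}, $bx_0=\sigma_0\theta\,(4/\tau_0-1)$, so $x_0$ is a unit multiple of $\sigma_0\theta$.

Write $Y=\sum Y_gh^{2g}$ and $\Omega=\sum\Omega_gh^{2g}$. The shifted operator $L$ is the tridiagonal matrix with entries
\beq\label{profile}
\begin{aligned}
\widetilde V(x+k\e)&=\sigma_0\sum_gY_gh^{2g}(1+2kh)^{\frac1b-2g},\\
W\bigl(x+(k-\tfrac12)\e\bigr)&=\sum_g\Omega_gh^{2g}\bigl(1+(2k-1)h\bigr)^{\frac2b-2g}.
\end{aligned}
\eeq
Let $Z(h)$ be the mean of the second expression over $k=0,1$, and put $u=Z/Y^2=\sum u_gh^{2g}$. Divide the two expressions in \eqref{profile} by $Y$ and $Y^2$ respectively. The result is a matrix of the form \eqref{jac} with $v=\sigma_0$ and $w=u$. In terms of its series $G$, the two equations read
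\beq\label{eqs}
\mathcal E_1:=\frac1{2\theta}[\zeta^{-1}]\,\zeta^nG=0,\qquad
\mathcal E_2:=\frac{Y^b}{2x_0}[\zeta^{-1}]\,\zeta^n(\zeta-\sigma_0)G=1 .
\eeq
The linear map $\Omega\mapsto Z$ is unitriangular over $\ZZ_2$. So we may take $(Y,u)$ as the unknowns.

\smallskip
{\it Step 1. For any pair with $Y\in1+h^2\OO[[h^2]]$ and $u\in1+2h^2\OO[[h^2]]$, we have $\mathcal E_1,\mathcal E_2\in\SSS$.}

For such a pair, $Z$ and $\Omega$ lie in $\SSS$. Since $1/b\in\ZZ_2$, \eqref{profile} gives $\alpha_j\in\sigma_0(2h)^j\SSS$. In the second line of \eqref{profile}, the coefficient of $(2k-1)^j$ lies in $h^j\SSS$. For odd $j$ it lies in $2h^j\SSS$, because the exponents $\frac2b-2g$ belong to $2\ZZ_2$. Since $(2k-1)^2=1+4k(k-1)$, it follows that $\beta_j\in(2h)^j\SSS$ for all $j$.

Hence $X_{m,k}\in(2h)^m\SSS$ and $X'_{m,k}\in\sigma_0(2h)^m\SSS$. By Lemma~\ref{lemres},
\begin{align*}
2\theta\,\mathcal E_1&=I_0+2\sum_{m,k}\bigl(X_{m,k}I_k+X'_{m,k}J_k\bigr),\\
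2x_0Y^{-b}\,\mathcal E_2&=J_0+2\sum_{m,k}\bigl(X_{m,k}J_k+X'_{m,k}(I_{k-1}+4uI_k)\bigr).
\end{align*}
By Lemma~\ref{lemIJ}, the first line lies in $2\theta\SSS$ and the second in $2\sigma_0\theta\SSS$.

\smallskip
{\it Step 2. The solution of \eqref{eqs} has $Y_g\in\OO$ and $u_g\in2\OO$ for all $g\ge1$.}

Suppose this holds below order $h^{2g}$, and truncate $Y$ and $u$ below that order. By Step 1, the truncated pair gives elements $\mathcal E_1,\mathcal E_2$ of $\SSS$. The sums over $m$ above are $O(h^2)$, and restoring the omitted terms changes them only at order $h^{2g+2}$. At $(v,w)=(\sigma_0,1)$ we have $\p_wI_0=-\theta$ and $\p_wJ_0=2J_1$. So restoring the omitted terms changes the coefficients of $h^{2g}$ in $\mathcal E_1$ and $\mathcal E_2$ by
\[
-\frac{u_g}2\qquad\text{and}\qquad bY_g+\frac{J_1(\sigma_0,1)}{x_0}\,u_g
\]
respectively. By \eqref{eqs}, both changes lie in $\OO$. By Lemma~\ref{lemIJ}, $J_1(\sigma_0,1)/x_0\in\OO$. Since $b$ is odd, we conclude that $u_g\in2\OO$ and $Y_g\in\OO$.

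\smallskip
{\it Step 3. Reduction modulo $2$.}

By Step 2, $\Omega\in\SSS$ and $Z\equiv Y^2\pmod{2\SSS}$. As noted in Step 1, the odd powers of $2k-1$ in \eqref{profile} have even coefficients. Taking $k=1$, we get
\[
(1+h)^{2/b}\,\Omega\Bigl(\frac h{1+h}\Bigr)\equiv Z(h)\equiv Y(h)^2\pmod{2\SSS}.
\]
Replace $h$ by $h/(1-h)$, and put $T=h^2$. Then
\[
\Omega\equiv(1-h)^{2/b}\,Y\Bigl(\frac h{1-h}\Bigr)^2\equiv(1+T)^{1/b}\sum_{g\ge0}\frac{Y_g^2\,T^{2g}}{(1+T^2)^g}\pmod{2\SSS}.
\]
The last sum is a series in $T^2$, so its derivative in $T$ vanishes modulo $2$. Therefore
\[
\sum_{g\ge1}4^gg\lambda_g\,T^g=\frac T\Omega\,\frac{d\Omega}{dT}\equiv\frac T{b(1+T)}\equiv\sum_{g\ge1}T^g\pmod{2\SSS}.
\]
Thus $4^gg\lambda_g$ is a unit of $\OO$ for every $g\ge1$. This completes the proof of Proposition~\ref{propval}, and hence of Theorem~\ref{thmsharp}.\qed

\end{document}
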